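\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\kT}{k_BT}
\newcommand{\head}[1]{\medskip\noindent\underline{{\bf #1}}\ }

\begin{document}
\title{Nonlinear AC Response to All Orders: Convergence, Sum Rule and Application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf
We treat the nonlinear AC response of a multi-probe conductor without
approximating the electron-electron interaction. For wide-band leads we prove
two results at any temperature. First, the expansion of the current in powers
of a voltage pulse converges at every amplitude, and each order obeys a bound
that does not depend on the conductor. Second, the squared nonlinear
conductances of all orders, integrated with thermal weights, add up to at most
a quantity fixed by the linear conductance. The constants in this sum rule are
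optimal. It bounds the nonlinear capacitance by the charge relaxation
resistance, and Hartree theory can violate it by an arbitrarily large factor.
At zero temperature we also obtain a second order reciprocity relation with a
controlled error.
}
\end{abstract}

\maketitle

Unless the Coulomb interaction is included, the AC currents calculated for a
small conductor are not conserved and depend on the zero of the
potential~\cite{buttiker}. Ma, Wang and Guo (MWG) built a nonlinear response
theory on this observation~\cite{mwg}. They coupled the density matrix to a
self-consistent Hartree potential and expanded in powers of the voltages. This
gave them the second order dynamic conductance and a scaling relation for the
nonlinear capacitance. Later work has treated photon-assisted
transport~\cite{pedersen}, rectification in chaotic dots~\cite{polianski}, and
large bias at low frequency~\cite{zhang}. These too are mean field theories,
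and calculations beyond mean field concern particular models~\cite{models}. As
far as we know, three questions have remained open for a general interacting
conductor. Does the expansion converge? How large can its coefficients be? And
how do they change when the magnetic field is reversed, a point on which MWG
found no simple rule?

More is known at linear order. The dynamic conductance is equivalent to a
scattering matrix for the plasmons of the leads~\cite{plasmon}. This matrix
need not be unitary. Goldstein {\it et al.}, whose work is the closest to
ours, identified the deficit with inelastic scattering and calculated it for a
Kondo impurity~\cite{goldstein}. Recent fluctuation-response inequalities
bound the linear response at finite frequency by the noise~\cite{dechant,gu},
and Ref.~\cite{gu} lists nonlinear response as an open extension. The $f$-sum
rules for nonlinear conductivities~\cite{watanabe} are linear in the response
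and so do not limit its modulus. The related problem of bandwidth limits on
nonlinear susceptibilities is posed in Ref.~\cite{miller}.

Our starting point is that the incoming currents are free Bose fields whatever
the conductor does, and that a voltage only displaces them. We expand the
outgoing current in orthogonal polynomials of the incoming ones. The idea of
such an expansion is Wiener's, and Stroock identified its coefficients with
averaged derivatives~\cite{wiener}. Its quantum relatives are the expansion of
Glaser, Lehmann and Zimmermann and the Volterra series of input-output
theory~\cite{glz}.

The results are as follows.
(1) An exact formula gives the conductances of all orders, with independent
frequencies, and preserves current conservation and gauge invariance.
(2) The series converges for pulses of any amplitude, with the
conductor-independent bound (\ref{conv}).
(3) All the nonlinear conductances together are bounded by the linear one
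through the optimal sum rule (\ref{sum}).
(4) As applications we bound the nonlinear capacitance and the second order
conductance, exhibit a failure of Hartree theory, and relate the second order
conductances at opposite magnetic fields.

We consider a conductor with probes $\alpha$. Beyond a reference plane, probe
$\alpha$ consists of $N_\alpha$ ballistic channels of noninteracting electrons
with linear dispersion. This is the usual wide-band model of a screened lead,
and we put $g_\alpha=N_\alpha e^2/h$. The region bounded by the planes is
arbitrary. It may contain Coulomb interaction of any strength, disorder,
phonons and a static magnetic field. Let $J_\alpha(t)$ and $K_\alpha(t)$ be the
Heisenberg operators for the charge flux of the incoming and the outgoing
electrons at the plane. The current into the conductor is
$I_\alpha=J_\alpha-K_\alpha$. Incoming electrons move freely until they reach
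the plane, and outgoing ones move freely afterwards. The equal-time density
commutator of a chiral channel~\cite{delft} therefore gives, at all times,
\begin{equation}
[J_\alpha(t),J_\beta(t')]=[K_\alpha(t),K_\beta(t')]
=i\hbar g_\alpha\delta_{\alpha\beta}\,\delta'(t-t').
\label{alg}
\end{equation}
The undriven system, with Hamiltonian $H$, is in equilibrium at a temperature
$T\ge0$. That is, it is in a Kubo-Martin-Schwinger (KMS) state, or in a ground
state at $T=0$. As usual in response theory, we assume that equilibrium
averages $\av{\cdots}$ of products of smeared currents and their exponentials
exist and can be differentiated with respect to the amplitudes.

By a {\it signal} we mean a set of functions $u_\alpha(t)$ whose transforms
$u_\alpha(\omega)=\int dt\,e^{i\omega t}u_\alpha(t)$ are smooth and have
compact support not containing $\omega=0$. A function of $\omega$ acts on a
signal by multiplying its transform, and $\bar u$ is the complex conjugate of
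$u(t)$. We write
\[
J[u]=\sum_\alpha\int dt\,u_\alpha J_\alpha,\qquad
(u,v)=\sum_\alpha g_\alpha\int dt\,u_\alpha v_\alpha,\qquad
\|u\|^2=(\bar u,u),
\]
and define $K[u]$ in the same way. Currents are measured from their equilibrium
values and are considered at nonzero frequency.

A voltage pulse is a real signal $V_\beta=d\Phi_\beta/dt$ applied beyond the
planes. Its only effect on the conductor is to multiply the field of the
incoming electrons by $e^{-ie\Phi_\beta(t)/\hbar}$. Hence it replaces an
operator $X$ by $D_V^\dagger XD_V$, where
\begin{equation}
D_V=e^{-iJ[\Phi]/\hbar},\qquad
\frac{d}{dx}D_{xV}^\dagger XD_{xV}=\nabla_V\big(D_{xV}^\dagger XD_{xV}\big),
\qquad \nabla_VX\equiv\frac i\hbar\big[J[\Phi],X\big].
\label{disp}
\end{equation}
We extend $\nabla_V$ linearly to complex signals. These operations obey the
product rule, and by Eq.~(\ref{alg}) they commute with one another. Equation
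(\ref{alg}) and $[H,J_\alpha]=-i\hbar\,dJ_\alpha/dt$ also give
\begin{equation}
\nabla_VJ[u]=(V,u),\qquad
D_V^\dagger HD_V=H+J[V]+\tfrac12\|V\|^2 .
\label{shift}
\end{equation}

The conductances are defined by the term of order $n$ in the mean current,
\begin{equation}
I^{(n)}_\alpha(t)=\frac1{n!}\sum_{\beta_1\dots\beta_n}\int
G_{\alpha\beta_1\dots\beta_n}(\omega_1,\dots,\omega_n)
\prod_{i=1}^n V_{\beta_i}(\omega_i)e^{-i\omega_it}\frac{d\omega_i}{2\pi},
\label{series}
\end{equation}
with $G$ symmetric in the pairs $(\beta_i,\omega_i)$. (MWG keep one frequency
argument and omit the factor $1/n!$.) By Eqs.~(\ref{disp}) and (\ref{shift}),
for any signal $w$,
\begin{equation}
\sum_\alpha\int dt\,w_\alpha I^{(n)}_\alpha
=\delta_{n1}(w,V)-\frac1{n!}\av{\nabla_V^{\,n}K[w]} .
\label{exact}
\end{equation}

Suppose that the planes lie on a Gauss surface enclosing the conductor and its
gates. The enclosed charge is then constant, so $\sum_\alpha I_\alpha=0$ as an
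operator and $\sum_\alpha G_{\alpha\beta_1\dots\beta_n}=0$. For a voltage $V_0$
common to all probes we also have $J[\Phi_0]=K[\Phi_0]$. By Eq.~(\ref{alg}),
$\nabla_{V_0}$ then shifts $J_\alpha$ and $K_\alpha$ by the same amount
$g_\alpha V_0$, so $\nabla_{V_0}I_\alpha=0$. Hence
$\sum_{\beta_i}G_{\alpha\beta_1\dots\beta_n}=0$ for each $i$. Current
conservation thus implies gauge invariance at every order. The two central
results below hold with or without the Gauss surface.

Both results rest on one identity, which is Gaudin's step in the proof of
Wick's theorem~\cite{gaudin}. The component of $J[u]$ at frequency $\omega$
raises the energy by $\hbar\omega$. The KMS condition therefore reads
$\av{J[u]X}=\av{XJ[e^{-\hbar\omega/\kT}u]}$. From Eq.~(\ref{disp}) we also have
$[X,J[u]]=\nabla_{\hbar\omega u}X$. Combining the two gives
\begin{equation}
\av{XJ[u]}=\av{\nabla_{Wu}X},\qquad
\av{J[u]X}=\av{\nabla_{(W-\hbar\omega)u}X},\qquad
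W(\omega)=\frac{\hbar\omega}{1-e^{-\hbar\omega/\kT}} .
\label{kms}
\end{equation}
At $T=0$ this holds with $W=\max(\hbar\omega,0)$, because an operator that
lowers the energy annihilates the ground state. Taking $X=1$ and
$X=J[u]^\dagger$, and repeating the argument with $K$ in place of $J$, we find
\begin{equation}
\av{J[u]}=\av{K[u]}=0,\qquad
\av{J[u]^\dagger J[u]}=\av{K[u]^\dagger K[u]}=(\bar u,Wu).
\label{noise}
\end{equation}

\head{Convergence.}
We measure the strength of a pulse by the pure number
\begin{equation}
\nu=\sum_\beta g_\beta\int_0^\infty\frac{d\omega}{2\pi}\,
|V_\beta(\omega)|^2\,\frac{\tanh(\hbar\omega/2\kT)}{\hbar\omega}
\ \le\ \frac{\|V\|^2}{4\kT}.
\label{nu}
\end{equation}
At $T=0$ this is the mean number of plasmons in the pulse. Our first central
result is that, for every conductor, temperature and pulse, the mean current
equals $\sum_nI^{(n)}$, and
\begin{equation}
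\Big(\sum_\alpha\int\frac{dt}{g_\alpha}\,
\big[I_\alpha^{(m+1)}(t)\big]^2\Big)^{1/2}
\le\sqrt3\,\Big(\frac{11\nu}{m}\Big)^{m/2}\|V\|,\qquad m\ge1 .
\label{conv}
\end{equation}
The right side is summable for every $\nu$, so the radius of convergence is
infinite.

The proof has three steps. We first continue the response to complex
amplitudes. Let $L=J[u]$ with the real signal
$u=V\tanh(\hbar\omega/2\kT)/\hbar\omega$. Since
$2W-\hbar\omega=\hbar\omega\coth(\hbar\omega/2\kT)$, adding the two identities
(\ref{kms}) gives $\av{LX+XL}=\av{\nabla_VX}$ for all $X$. Moreover
$\nabla_VL=(V,u)=2\nu$. For a real signal $w$ and $\lambda=x+iy$, define
\[
Y=e^{iyL}D_{xV}^\dagger K[w]D_{xV}e^{iyL},\qquad
F(\lambda)=e^{2\nu y^2}\av{Y}.
\]
Then $\partial_yY=i(LY+YL)$ and $\nabla_VY=\partial_xY+4i\nu yY$. It follows
that $\partial_y\av Y=i\partial_x\av Y-4\nu y\av Y$, which is the
Cauchy-Riemann equation $\partial_yF=i\partial_xF$. Thus $F$ is entire. On the
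real axis it is the mean of $K[w]$ under the pulse $xV$, so its Taylor
coefficients are $\av{\nabla_V^{\,n}K[w]}/n!$.

Next we bound $\av Y$. Write $Y=U_1^\dagger K[w]U_2$ with the unitary operators
$U_{1,2}=D_{xV}e^{\mp iyL}$. Up to phases these are $D_{xV\mp y\tilde V}$,
where $\tilde V=i\tanh(\hbar\omega/2\kT)V$ is real, $(V,\tilde V)=0$, and
$\|\tilde V\|\le\|V\|$. By Eq.~(\ref{shift}),
\begin{equation}
\av{U_j^\dagger[H,U_j]}=\tfrac12\|xV\mp y\tilde V\|^2
\le\tfrac12|\lambda|^2\|V\|^2 .
\label{work}
\end{equation}
We use the following weak form of the energy-entropy balance~\cite{br}:
\begin{equation}
\av{X^\dagger[H,X]}\ge\kT\,\av{X^\dagger X-XX^\dagger}.
\label{eeb}
\end{equation}
To see it, let $\mu(dE)$ be the spectral measure of the energy transferred by
$X$. Then $\av{X^\dagger X}=\int d\mu$ and
$\av{X^\dagger[H,X]}=\int E\,d\mu$, while the KMS condition gives
$\av{XX^\dagger}=\int e^{-E/\kT}d\mu$. Now use $E\ge\kT(1-e^{-E/\kT})$. At
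$T=0$, Eq.~(\ref{eeb}) says only that excitation energies are nonnegative.

Let $D'_w$ be the displacement (\ref{disp}) built from $K$ instead of $J$, so
that $D_w'^\dagger HD'_w=H+K[w]+\frac12\|w\|^2$. Put
$A_\pm=U_1\pm e^{i\vartheta}U_2$ and apply Eq.~(\ref{eeb}) to
$X=D'_{\mp w}A_\pm$. Since $\av{XX^\dagger}\le4$,
\[
\pm\av{A_\pm^\dagger K[w]A_\pm}\le
\tfrac12\|w\|^2\av{A_\pm^\dagger A_\pm}+\av{A_\pm^\dagger[H,A_\pm]}
+\kT\big(4-\av{A_\pm^\dagger A_\pm}\big).
\]
Add these two inequalities. The left sides give
$4\,{\rm Re}\,(e^{i\vartheta}\av Y)$. On the right the cross terms cancel and
$\sum_\pm A_\pm^\dagger A_\pm=4$. With Eq.~(\ref{work}) and a suitable
$\vartheta$ we obtain
$|\av Y|\le\frac12\|w\|^2+\frac12|\lambda|^2\|V\|^2+\kT$. The left side is
linear in $w$, so optimizing over the scale of $w$ gives
\begin{equation}
|F(\lambda)|\le\|w\|\,\big(|\lambda|^2\|V\|^2+2\kT\big)^{1/2}\,
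e^{2\nu({\rm Im}\,\lambda)^2}.
\label{growth}
\end{equation}

Finally, apply Cauchy's estimate on the circle $|\lambda|^2=m/4\nu$. The
coefficient of $\lambda^{m+1}$ has modulus at most
\[
\|w\|\Big(\|V\|^2+\frac{8\nu\kT}{m}\Big)^{1/2}
\Big(\frac{4\exp(1)\,\nu}{m}\Big)^{m/2}.
\]
Here $8\nu\kT\le2\|V\|^2$ by Eq.~(\ref{nu}), and $4\exp(1)<11$. Taking the
supremum over $\|w\|=1$ in Eq.~(\ref{exact}) proves Eq.~(\ref{conv}). The
series sums to the mean current because $F(1)$ is the sum of the Taylor series
of $F$.

\head{Sum Rule.}
Let $G(\omega)$ be the matrix of linear conductances, let
$g={\rm diag}(g_\alpha)$, and define the loss matrix
\begin{equation}
\Lambda(\omega)=G+G^\dagger-Gg^{-1}G^\dagger .
\label{loss}
\end{equation}
Our second central result is that, for every complex vector $c$ and almost
every $\omega$,
\begin{equation}
\sum_{n\ge2}\frac1{n!}\sum_{\beta_1\dots\beta_n}\int
\prod_{i=1}^n\frac{W(\omega_i)\,d\omega_i}{2\pi g_{\beta_i}}\;
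2\pi\delta\Big(\omega-\sum_i\omega_i\Big)
\Big|\sum_\alpha c_\alpha^*G_{\alpha\beta_1\dots\beta_n}\Big|^2
\le W(\omega)\,c^\dagger\Lambda(\omega)c .
\label{sum}
\end{equation}

To prove it, take signals $u_1,u_2,\dots$ and define polynomials in the incoming
currents by $P_0=1$ and $P_n=P_{n-1}J[u_n]-\nabla_{Wu_n}P_{n-1}$. Equation
(\ref{kms}) and the product rule give
$\av{XP_n}=\av{(\nabla_{Wu_n}X)P_{n-1}}$. By induction,
\begin{equation}
\av{XP_n}=\av{\nabla_{Wu_1}\cdots\nabla_{Wu_n}X}.
\label{proj}
\end{equation}
We use the scalar product $\av{X^\dagger X'}$ on operators. Let $P'_m$ be built
in the same way from signals $u'_j$. It has degree $m$ and leading term
$J[u_1']\cdots J[u_m']$, and each $\nabla$ lowers the degree by one. Equation
(\ref{proj}) therefore shows that $\av{P_m'^\dagger P_n}=0$ for $m<n$, and by
conjugation also for $m>n$. For $m=n$ it gives
\[
\av{P_n'^\dagger P_n}=\sum_{\pi\in S_n}\prod_{i=1}^n(\bar u'_{\pi(i)},Wu_i).
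\]
Thus the $P_n$ span a boson Fock space over the signals, with one-particle
scalar product $(\bar u',Wu)$.

Now put $X=K[w]^\dagger$ in Eq.~(\ref{proj}). By Eqs.~(\ref{series}) and
(\ref{exact}),
\[
\av{K[w]^\dagger P_n}=\sum_{\alpha,\beta_1\dots\beta_n}\int
w_\alpha\big({\textstyle\sum_i}\omega_i\big)^*
R_{\alpha\beta_1\dots\beta_n}
\prod_{i=1}^nW(\omega_i)u_{i,\beta_i}(\omega_i)\frac{d\omega_i}{2\pi},
\]
where $R=g-G$ for $n=1$ and $R=-G$ for $n\ge2$. This functional is bounded on
the $n$-particle space. By the Riesz theorem its kernel is square integrable,
and the projection of $K[w]$ on that space has squared norm
\[
\frac1{n!}\sum_{\beta_1\dots\beta_n}\int
\prod_{i=1}^n\frac{W(\omega_i)\,d\omega_i}{2\pi g_{\beta_i}}\,
\Big|\sum_\alpha w_\alpha\big({\textstyle\sum_i}\omega_i\big)^*
R_{\alpha\beta_1\dots\beta_n}\Big|^2 .
\]
By Bessel's inequality the sum over $n$ is at most the squared norm of $K[w]$.
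According to Eq.~(\ref{noise}) this norm is $(\bar w,Ww)$, {\it whatever the
conductor}. Move the term $n=1$ to the right and use
$g-(g-G)g^{-1}(g-G)^\dagger=\Lambda$. Taking $w(\omega)$ to be $c$ times an
arbitrary scalar test function gives Eq.~(\ref{sum}).

Several remarks are in order.

(1) The bounds (\ref{conv}) involve the pulse only through the quadratic forms
$\|V\|^2$ and $\nu$. By polarization, each $I^{(n)}$ and their sum extend
continuously to all pulses for which both forms are finite. At $T>0$ this
includes every square integrable pulse. For $\nu\ll1$ the response of every
conductor is linear, up to an error of order $\sqrt\nu\,\|V\|$.

(2) At $T>0$, Eq.~(\ref{sum}) involves input frequencies of both signs. At
$T=0$ it involves only positive ones. Difference frequencies at $T=0$ are
treated in Eq.~(\ref{recip}).

(3) Equality holds in Eq.~(\ref{sum}), for all $c$ and almost all $\omega$,
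exactly when every $K[w]$ lies in the closed span of the $P_n$. This is the
case for free electrons reflected in one channel with any amplitude $S(E)$,
$|S|=1$. Indeed $K$ is then bilinear in the incoming electron field, and by
bosonization each such bilinear is a Wick ordered exponential of an integral of
$J$~\cite{delft}. Expanding the phase factor $e^{-ie\Phi/\hbar}$ gives the
conductances of this reflector,
\begin{equation}
G^{(n)}_0=\delta_{n1}g-\frac{e^{n+1}}{h}\int dE\,S^*(E)S(E+\hbar\omega)\,
d_1\cdots d_nf(E),\qquad
d_if(E)=\frac{f(E)-f(E+\hbar\omega_i)}{\hbar\omega_i},
\label{free}
\end{equation}
where $\omega=\sum_i\omega_i$ and $f$ is the Fermi function. A phase $\arg S$
with a small term proportional to $E^n$ makes $G_0^{(n)}$ nonzero. Hence the
coefficient of no order in Eq.~(\ref{sum}) can be increased.

For the applications it is convenient to specialize to a two-terminal element
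on a Gauss surface. Here $I=I_1=-I_2$ depends only on $V_1-V_2$, so all
components of order $n$ equal $\pm G^{(n)}$. Put $r=1/g_1+1/g_2$. The same
formulas hold with $r=1/g_1$ for one lead facing an ideal grounded gate. Then
$\Lambda_{11}=2\,{\rm Re}\,G-r|G|^2$. The weight in the term $n=2$ has the
standard Bose integral
\[
\int d\omega_1\,W(\omega_1)W(\omega-\omega_1)
=\frac{W(\omega)\,{\cal E}^2}{6\hbar},\qquad
{\cal E}^2=(\hbar\omega)^2+(2\pi\kT)^2 .
\]
Let a bar denote the average over $\omega_1$ with this weight. Keeping only
$n=2$ in Eq.~(\ref{sum}), we obtain
\begin{equation}
\overline{|G^{(2)}(\omega_1,\omega-\omega_1)|^2}\le
\frac{24\pi\hbar}{r^2{\cal E}^2}\,
\big[2\,{\rm Re}\,G(\omega)-r|G(\omega)|^2\big].
\label{two}
\end{equation}

\head{Nonlinear ``Capacitance''.}
Consider a capacitor with $Q=C_{11}V+\frac12C_{111}V^2+\cdots$ and
$C_{11}\ne0$. Write $r=h/Ne^2$ and $Z=1/G$. Dividing Eq.~(\ref{two}) by
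$|G|^2$ gives
\[
{\rm Re}\,Z(\omega)\ge\frac{h}{2Ne^2}\left[1+\frac{{\cal E}^2}{12Ne^2}\,
\frac{\overline{|G^{(2)}|^2}}{|G(\omega)|^2}\right].
\]
Suppose that the capacitor has a quasi-static limit. By this we mean that
$iG/\omega\to C_{11}$ and $iG^{(2)}/(\omega_1+\omega_2)\to C_{111}$ as the
frequencies and the temperature tend to zero. The weight of the average is
concentrated on $\hbar|\omega_1|\lesssim{\cal E}$, so Fatou's lemma yields
\begin{equation}
{\rm Re}\,Z(\omega)\ge\frac{h}{2Ne^2}\left[1+
\frac{(\hbar\omega)^2+(2\pi\kT)^2}{12N}
\Big(\frac{C_{111}}{eC_{11}}\Big)^2+o({\cal E}^2)\right].
\label{rq}
\end{equation}
For $N=1$ the leading term is the universal charge relaxation resistance
$h/2e^2$~\cite{buttiker,mora}. A nonlinear capacitance thus forces a definite
correction to it. The scaling relation of MWG ties $C_{111}$ to the density of
states within the Thomas-Fermi approximation. Equation (\ref{rq}) holds for any
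interaction and contains only measurable quantities. Its $\omega^2$ term
corresponds to the decay of one plasmon into two, the process calculated for a
Kondo impurity in Ref.~\cite{goldstein}.

The coefficient $1/12$ can be checked directly for $N=1$ and free electrons
with $S=e^{i\varphi(E)}$. By Eq.~(\ref{free}),
$C_{111}/eC_{11}=\varphi''/\varphi'$, and $1-G/g$ is the average of
$e^{i[\varphi(E+\hbar\omega)-\varphi(E)]}$ with the weight $d_1f$. This weight
has variance ${\cal E}^2/12$. To leading order, therefore,
$\Lambda=g(\hbar\omega\varphi'')^2{\cal E}^2/12$ and
$|G|=g\hbar\omega|\varphi'|$. Since ${\rm Re}\,Z=r/2+\Lambda/2|G|^2$, this
gives Eq.~(\ref{rq}) with equality.

\head{Linear Dynamic Conductance.}
The plasmon scattering matrix is $s=1-g^{-1/2}Gg^{-1/2}$, and
$\Lambda=g^{1/2}(1-ss^\dagger)g^{1/2}$. The statement $\Lambda\ge0$ is the
known fact that $s$ is a contraction. Equation (\ref{sum}) says more:
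nonlinear conductances must be accompanied by a definite amount of linear loss.
This gives a test for approximate theories, and Hartree theory can fail it.

Take one channel at $T=0$, with
$\varphi=\tau E/\hbar+\epsilon E^2/\hbar^2$ for energies within $\hbar\omega$
of the Fermi level. For $\omega_1,\omega_2>0$ and $\omega=\omega_1+\omega_2$,
Eq.~(\ref{free}) gives, to leading order in $\epsilon$,
\[
G_0=g(1-e^{i\omega\tau}),\qquad
\Lambda_0=\tfrac13g\epsilon^2\omega^4,\qquad
G_0^{(2)}=-2i\omega\epsilon\,\frac{eg}{\hbar}\,e^{i\omega\tau}.
\]
These values saturate Eq.~(\ref{two}). Now add a uniform Hartree potential
$U=Q/C_0$, so that the electrons respond to $V-U$~\cite{buttiker,pedersen}.
Solving for $U$ through second order gives
\[
G=\eta(\omega)G_0,\qquad \Lambda=|\eta(\omega)|^2\Lambda_0,\qquad
G^{(2)}=\eta(\omega)\eta(\omega_1)\eta(\omega_2)G_0^{(2)},\qquad
\eta^{-1}=1+\frac{iG_0}{\omega C_0}.
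\]
As $\epsilon\to0$, the ratio of the left side of Eq.~(\ref{two}) to the right
side becomes
\begin{equation}
\frac6{\omega^3}\int_0^\omega d\omega_1\,\omega_1\omega_2\,
|\eta(\omega_1)\eta(\omega_2)|^2,\qquad
\eta^{-1}=1+\kappa\frac{\sin\theta}{\theta}
+i\kappa\frac{1-\cos\theta}{\theta}.
\label{ratio}
\end{equation}
Here $\kappa=g\tau/C_0$, and $\theta$ is $\tau$ times the argument of $\eta$.

For large $\kappa$, the real part of $\eta^{-1}$ vanishes at
$\theta_p=2\pi-2\pi/\kappa+O(\kappa^{-2})$. To leading order its slope there is
$\kappa/2\pi$ and the imaginary part is $\pi/\kappa$. Hence
$|\eta|\ge{\rm const}\cdot\kappa$ for $|\theta-\theta_p|\le\kappa^{-2}$. At
$\omega\tau=2\theta_p$ both factors in Eq.~(\ref{ratio}) are resonant together,
and the ratio is at least ${\rm const}\cdot\kappa^2$. No conductor with such a
lead can have these linear and second order conductances at the same time. The
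Hartree loss $\Lambda$ omits the decay into two resonant plasmons.

\head{Weakly Nonlinear Dynamic Conductance.}
The bracket in Eq.~(\ref{two}) never exceeds $1/r$. For a two-terminal element
with one-channel leads, $r=2h/e^2$, and we obtain the universal limit
\begin{equation}
\Big(\overline{|G^{(2)}|^2}\Big)^{1/2}\le\sqrt{\frac32}\;
\frac{e^3/h}{\sqrt{(\hbar\omega)^2+(2\pi\kT)^2}} .
\label{limit}
\end{equation}
A larger nonlinearity is possible only over a correspondingly small part of the
frequency range.

We turn to field reversal, for any number of probes, at $T=0$. We assume that
the conductor at $-{\bf B}$ is the time reverse of the one at ${\bf B}$. The
Onsager relation is known to fail beyond linear order~\cite{sanchez}. In
lossless optics, however, sum and difference frequency generation are related
by a permutation symmetry~\cite{abdp}. We show that such a relation holds for
any conductor, with an error controlled by the loss. Define
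\[
M_{\alpha\beta\gamma}(\omega',\omega'')=-G_{\alpha\beta\gamma}(\omega',\omega'')
\left[\frac{\hbar|\omega'\omega''|}
{2\pi|\omega'+\omega''|g_\alpha g_\beta g_\gamma}\right]^{1/2},
\]
and let $\ell=1-s^\dagger s$ at field ${\bf B}$, with largest eigenvalue
$\ell_{\max}$. For $\omega=\omega_1+\omega_2$ with $\omega_1,\omega_2>0$, put
\[
\Delta_{\alpha\beta\gamma}=M_{\alpha\beta\gamma}(\omega,-\omega_2;{\bf B})
-\sum_\sigma s^*_{\sigma\gamma}(\omega_2;{\bf B})\,
M_{\beta\alpha\sigma}(\omega_1,\omega_2;-{\bf B}).
\]
Then, for each $\beta$ and almost every $\omega$,
\begin{equation}
\sum_{\alpha\gamma}\int_0^\omega d\omega_1\,\frac{\omega_1}{\omega}\,
\frac{|\Delta_{\alpha\beta\gamma}|^2}{\ell_{\max}(\omega_2)}
\le\ell_{\beta\beta}(\omega)-\frac12\sum_{\alpha\sigma}\int_0^\omega d\omega_1\,
|M_{\beta\alpha\sigma}(\omega_1,\omega_2;-{\bf B})|^2 ,
\label{recip}
\end{equation}
and $\Delta=0$ where $\ell_{\max}(\omega_2)=0$. By the linear Onsager relation,
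the right side is the part of the sum rule at $-{\bf B}$ that the term $n=2$
leaves unused, divided by $\hbar\omega g_\beta$. Reciprocity is therefore exact
if $\omega_2$ is scattered without loss, or if the second order term exhausts
the sum rule.

For the proof, let
$a_\alpha(\omega)=\int dt\,e^{i\omega t}J_\alpha(t)/\sqrt{2\pi\hbar\omega g_\alpha}$
for $\omega>0$, and define $b_\alpha(\omega)$ from $K_\alpha$ in the same way.
Each set obeys canonical commutation relations and annihilates the ground state
$|0\rangle$. Writing out the commutators in Eq.~(\ref{exact}), and omitting the
delta functions that conserve frequency, we have
\[
\av{b_\alpha a_\beta^\dagger}=s_{\alpha\beta},\quad
\av{b_\beta(\omega)a_\alpha^\dagger(\omega_1)a_\sigma^\dagger(\omega_2)}
=M_{\beta\alpha\sigma}(\omega_1,\omega_2),\quad
\av{a_\gamma(\omega_2)b_\alpha(\omega_1)a_\beta^\dagger(\omega)}
=M_{\alpha\beta\gamma}(\omega,-\omega_2).
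\]
Time reversal is antiunitary and exchanges $J_\alpha(t)$ with $K_\alpha(-t)$,
hence $a$ with $b$. Applied to the second relation it gives, at field
${\bf B}$,
\[
\av{b_\sigma(\omega_2)b_\alpha(\omega_1)a_\beta^\dagger(\omega)}
=M_{\beta\alpha\sigma}(\omega_1,\omega_2;-{\bf B}).
\]
Decompose
$a_\gamma^\dagger(\omega_2)|0\rangle=\sum_\sigma s_{\sigma\gamma}
b_\sigma^\dagger(\omega_2)|0\rangle+|\chi_\gamma(\omega_2)\rangle$. The vectors
$|\chi_\gamma\rangle$ are orthogonal to $|0\rangle$ and to all
$b^\dagger|0\rangle$, and their Gram matrix is $\ell(\omega_2)$.

Let $|\psi\rangle=\int d\omega\,\xi(\omega)a_\beta^\dagger(\omega)|0\rangle$ be
normalized, with $\xi=0$ above some frequency $\omega_0$. We claim that
\begin{equation}
\sum_\alpha\int_0^\infty d\omega_1\,\omega_1\,
\langle\psi|b^\dagger_\alpha(\omega_1)b_\alpha(\omega_1)|\psi\rangle\le\omega_0 .
\label{energy}
\end{equation}
Divide the frequency axis into short intervals. Choose finitely many
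orthonormal outgoing modes $b_j$, each supported in one interval, whose lower
end we call $\Omega_j$. The vector $\prod_jb_j^{n_j}|\psi\rangle$ has energy at
most $\hbar(\omega_0-\sum_jn_j\Omega_j)$, so it vanishes if
$\sum_jn_j\Omega_j>\omega_0$. The commuting number operators thus satisfy
$\sum_j\Omega_jb_j^\dagger b_j\le\omega_0$ in the state $|\psi\rangle$.
Completing the set of modes and refining the intervals gives
Eq.~(\ref{energy}).

The overlaps of $b_\alpha(\omega_1)|\psi\rangle$ with $|0\rangle$,
$b_\sigma^\dagger(\omega_2)|0\rangle$ and $|\chi_\gamma(\omega_2)\rangle$ are,
respectively, $\xi(\omega_1)s_{\alpha\beta}(\omega_1)$,
$\xi(\omega)M_{\beta\alpha\sigma}(\omega_1,\omega_2;-{\bf B})$ and
$\xi(\omega)\Delta_{\alpha\beta\gamma}$. Insert Bessel's inequality for these
three orthogonal families into Eq.~(\ref{energy}), and let $\xi$ concentrate at
$\omega_0=\omega$. For almost every $\omega$ this gives
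\[
\omega\sum_\alpha|s_{\alpha\beta}(\omega)|^2
+\sum_\alpha\int_0^\omega d\omega_1\,\omega_1
\Big[\sum_\sigma|M_{\beta\alpha\sigma}(\omega_1,\omega_2;-{\bf B})|^2
+\sum_\gamma\frac{|\Delta_{\alpha\beta\gamma}|^2}{\ell_{\max}(\omega_2)}\Big]
\le\omega .
\]
The first term is $\omega(1-\ell_{\beta\beta})$. In the term containing $M$,
the symmetry under $(\alpha,\omega_1)\leftrightarrow(\sigma,\omega_2)$ lets us
replace the factor $\omega_1$ by $\omega/2$. This proves Eq.~(\ref{recip}).

\medskip
The three applications need no information about the interior of the conductor.
They follow from the current algebra of the leads and from thermal equilibrium.
The nonlinear AC expansion, introduced by MWG as a formal Hartree series, thus
has an exact counterpart that converges for every pulse and whose coefficients
are limited by the linear conductance. Equations (\ref{two}) and (\ref{rq}) can
be tested on a quantum dot by measuring its admittance together with its
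frequency mixing or its capacitance-voltage curve.

The results have definite limits. They assume leads with linear dispersion,
which in practice requires the relevant energies to be small compared with the
Fermi energy. They also assume that the equilibrium correlation functions
exist. The convergence theorem concerns pulses. It says nothing about a
periodic drive of infinite duration, for which $\nu$ is infinite, and we do not
claim that the constants in Eq.~(\ref{conv}) are optimal. The sum rule bounds
frequency integrals, not the value of a conductance at one point, and we have
shown equality in it only for free electrons in one channel. Finally, the
bounds do not replace a self-consistent calculation for a particular device,
but they give exact conditions against which any such calculation can be
checked.

\end{document}
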